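\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\tr}{Tr}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title{There are only seven graphs with defect or excess two\\ for diameter two and girth five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Moore bound $d^2+1$ is an upper bound for the order of a graph with maximum degree $d$ and diameter two, and a lower bound for the order of a graph with minimum degree $d$ and girth five. For $d\geq 3$ it is known that the order never differs from this bound by exactly one. We settle the case in which it differs by two. We prove the conjecture of Miller, Nguyen and Pineda-Villavicencio that no graph with diameter two and maximum degree $d\geq 6$ has order $d^2-1$. We also prove that no graph with girth five and minimum degree $d\geq 5$ has order $d^2+3$. Hence the seven known examples with $d\geq3$ are the only ones.
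\end{abstract}

\noindent{\bf Keywords:} Moore bound, defect, excess, degree/diameter, cage, cyclotomic field

\noindent AMS Subj.\ Class.\ (2020): 05C12, 05C35, 05C50, 11R18

\section{Introduction}

All graphs in this paper are finite, simple and undirected. The \emph{order} of a graph $G$ is its number of vertices, and $G$ is \emph{$d$-regular} if every vertex has exactly $d$ neighbours. The \emph{diameter} of $G$ is the largest distance between two of its vertices, and the \emph{girth} is the length of its shortest cycle. We write $I$ for the identity matrix, $J$ for the all-one matrix and $\mathbf 1$ for the all-one vector. Throughout, $d\geq 3$.

The degree/diameter problem concerns the largest graphs with given maximum degree and diameter, and the cage problem concerns the smallest graphs with given degree and girth (see the surveys~\cite{MS} and~\cite{EJ}). For diameter two and girth five, both problems are governed by the \emph{Moore bound}
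\[ 1+d+d(d-1)=d^2+1. \]
A graph with maximum degree $d$, diameter two and order $d^2+1-\delta$ has \emph{defect} $\delta$, and we call it a \emph{$(d,2;-\delta)$-graph}. A graph with minimum degree $d$, girth at least five and order $d^2+1+\epsilon$ has \emph{excess} $\epsilon$, and we call it a \emph{$(d,5;+\epsilon)$-graph}.

Hoffman and Singleton~\cite{HS} showed in 1960 that the bound can be attained only if $d\in\{3,7,57\}$. Brown~\cite{Brown} excluded excess one in 1967, and Erd\H{o}s, Fajtlowicz and Hoffman~\cite{EFH} excluded defect one in 1980. In the next case there are examples. There are exactly two $(3,2;-2)$-graphs, one $(4,2;-2)$-graph and one $(5,2;-2)$-graph. There are also exactly two $(3,5;+2)$-graphs and one $(4,5;+2)$-graph, the Robertson graph. All seven are drawn in~\cite{DP}.

Miller, Nguyen and Pineda-Villavicencio~\cite{MNP} excluded defect two for infinitely many degrees, and conjectured that there is no $(d,2;-2)$-graph with $d\geq 6$. Conde and Gimbert~\cite{CG} verified this for $6\leq d\leq 50$, and showed that it would follow in general from a conjecture on the irreducibility of certain polynomials. Kov\'acs~\cite{Kov} proved that there is no $(d,5;+2)$-graph if $d$ is odd and is not of the form $l^2+l+3$ or $l^2+l-1$. Eroh and Schwenk~\cite{ES} proved that there is none for $5\leq d\leq 11$. More recently, Garbe~\cite{Garbe} showed that the defect and excess grow with $d$ for diameters three and five and girths seven and eleven, and Filipovski and Alam~\cite{FA} used his bound to classify the graphs with girth seven and excess two. These results do not apply to diameter two or girth five, where, as far as we know, infinitely many degrees remained open in each problem.

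Here we prove the conjecture of~\cite{MNP}, and by the same argument we show that there is no $(d,5;+2)$-graph with $d\geq 5$. We quote the earlier results only for $d\leq 25$ in the first problem and $d\leq 7$ in the second. Our own argument needs no computer.

The starting point is the proof by Filipovski, Messegu\'e, Miret and Tuite~\cite{FMMT} that digraphs with excess one do not exist. They estimate traces on the quotient by the outlier automorphism in two ways. An irreducible polynomial determines the traces exactly. On the other hand, few short walks return to their own orbit, since two such walks could be traversed in either order. Our graphs need not have a corresponding automorphism, but we show that each edge can still be translated individually. This gives the same kind of bound, which we apply to every eigenspace of the defect or excess matrix, and not only to the quotient. The irreducibility that we would need is not known in general. However, the bound restricts the eigenvalues so strongly that a few cases of it suffice.

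Section~\ref{sec:rings} develops the translation argument and the resulting trace formula. Section~\ref{sec:irr} contains the number theory. The two are combined in Section~\ref{sec:non} to prove the main theorem, and Section~\ref{sec:conc} gives some consequences and open problems.

\section{Rings and traces}\label{sec:rings}

Let $G$ be a $(d,2;-2)$-graph, in which case we put $\sigma=1$, or a $(d,5;+2)$-graph, in which case we put $\sigma=-1$. Its order is $n=d^2+1-2\sigma$. Until the end of the proof of Theorem~\ref{thm:large} we assume that
\begin{equation}\label{eq:range}
d\geq 26 \ \text{ if } \sigma=1,\qquad d\geq 8\ \text{ if }\sigma=-1 .
\end{equation}
A vertex of degree other than $d$ would give $n\leq d^2-d+1$ in the first case and $n\geq d^2+d+1$ in the second, so $G$ is $d$-regular. It is also connected, since for $\sigma=-1$ each component has at least $d^2+1$ vertices. Counting paths of length at most two gives the well-known equation
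\begin{equation}\label{eq:main}
A^2+A-(d-1)I=J+\sigma B
\end{equation}
for the adjacency matrix $A$. Here $B$ is a symmetric matrix of non-negative integers, with zero diagonal and all row sums equal to two. By~\eqref{eq:main}, $A$ commutes with $B$.

The matrix $B$ is the adjacency matrix of a disjoint union of cycles, where a double edge counts as a cycle of length two. To distinguish them from the cycles of $G$, we call these cycles \emph{rings}. We identify a ring of length $L$ with $\Z_L$, so that $(Bf)(x)=f(x+1)+f(x-1)$. Let $w$ be the number of rings, and let $w_m$ be the number of rings with length divisible by $m$.

We will often use the following consequence of~\eqref{eq:main}. Two distinct vertices are joined by at most three paths of length at most two, and if they are joined by more than one, then they are consecutive vertices of a ring.

Our substitute for an automorphism is a discrete form of d'Alembert's solution of the wave equation.

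\begin{lemma}\label{lem:slide}
Let $M$ be a $(0,1)$-matrix that commutes with $B$. If $M_{x,y}=1$, then there is a sign $\eta=\pm1$ such that $M_{x+t,\,y+\eta t}=1$ for all $t\in\Z$.
\end{lemma}
\begin{proof}
Put $h(a,b)=M_{x+a+b,\;y+a-b}$. The entry of $BM=MB$ in position $(x+a+b+1,\,y+a-b)$ reads
\[ h(a+1,b+1)+h(a,b)=h(a+1,b)+h(a,b+1). \]
Hence $h(a,b)=h(a,0)+h(0,b)-1$ for all $a,b\in\Z$. As $h(a,b)\geq0$, we cannot have both $h(a,0)=0$ and $h(0,b)=0$. So either $h(a,0)=1$ for all $a$, or $h(0,b)=1$ for all $b$.
\end{proof}

Let $C$ be a ring of length $L$. We call $j\in\Z_L$ a \emph{shift} of $C$ if $x$ is adjacent in $G$ to $x+j$ for every $x\in C$. The set $T(C)$ of shifts is closed under negation and does not contain $0$. If $k\mid L$, it makes sense to ask whether a shift is divisible by $k$. The next lemma is our version of the commuting walks argument of~\cite{FMMT}.

\begin{lemma}\label{lem:shifts}
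The set $T(C)$ is empty, or has the form $\{j,-j\}$, or equals $\{L/2,\,L/2\pm1\}$. In particular:
\begin{itemize}
\item[i)] if $m$ is an odd divisor of $L$, then at most two shifts of $C$ are not divisible by $m$, and
\item[ii)] if $4\mid L$, then at most two shifts of $C$ are even.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $i,j\in T(C)$ and $i\neq\pm j$. The distinct vertices $0$ and $i+j$ have the two common neighbours $i$ and $j$, so $i+j=\pm1$. Similarly $i-j=\pm1$. It follows that $2i=0$ or $2j=0$, so one of $i,j$ is $L/2$ and the other is $L/2\pm1$. This gives the first statement, and i) and ii) follow from it.
\end{proof}

Next we show that a prime power $q\geq4$ that divides one ring length must divide many. The proof is modelled on the analysis of fixed subgraphs of Moore graphs~\cite{Asch}.

\begin{lemma}\label{lem:half}
If $q\geq4$ is a prime power and $w_q>0$, then $w_q\geq w/2$.
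\end{lemma}
\begin{proof}
Let $X$ be the union of the rings with length not divisible by $q$. We may assume that $X\neq\emptyset$.

We first show that a vertex $v\notin X$ has at most one neighbour in $X$. Suppose that it has two, $u$ and $u'$, and let $g$ be the least common multiple of the lengths of their rings. Then $q\nmid g$, so $v+g\neq v$. By Lemma~\ref{lem:slide}, every vertex of $v+g\Z$ is adjacent to both $u$ and $u'$. Hence any two of these vertices are consecutive. In particular $v+g=v\pm1$, so $v+g\Z$ is the whole ring of $v$. This is impossible, because that ring has length at least four. By Lemma~\ref{lem:slide} again, it follows that each ring outside $X$ is joined by edges of $G$ to at most one ring in $X$.

It now suffices to show that each ring in $X$ is joined to some ring outside $X$. For $u\in X$, let $e(u)$ be the number of neighbours of $u$ outside $X$, and let $E$ be the diagonal matrix with these entries. By the previous paragraph, the principal submatrices indexed by $X$ satisfy
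\[ A_X^2+A_X-(d-1)I-\sigma B_X=J-E. \]
As $X$ is a union of rings, $A_X$ commutes with $B_X$, and hence with $J-E$. Comparing entries shows that $e(u)=e(u')$ whenever $u,u'\in X$ are non-adjacent. Thus every vertex of $X_0=\{u\in X:e(u)=0\}$ is adjacent to every vertex of $X_1=X\setminus X_0$.

Both sets are unions of rings by Lemma~\ref{lem:slide}, and $X_1\neq\emptyset$ because $G$ is connected. Suppose that $X_0\neq\emptyset$. Then each set has at least two vertices. Two vertices have at most three common neighbours, so $|X|\leq6$. But a vertex of $X_0$ has $d\geq8$ neighbours in $X$. Hence $X_0=\emptyset$, as required.
\end{proof}

We now turn to the spectrum. Put $S=2A+I$ and $D=4d-3$, so that~\eqref{eq:main} becomes
\begin{equation}\label{eq:S}
S^2=DI+4J+4\sigma B.
\end{equation}
We say that $\theta$ has \emph{order} $m$ if $\theta=\zeta+\zeta^{-1}$ for a primitive $m$-th root of unity $\zeta$. Every eigenvalue of $B$ has an order, which divides the length of some ring. The numbers of order $m$ are conjugate over $\Q$. They are rational exactly when $m$ is $1,2,3,4$ or $6$, with the respective values $2,-2,-1,0,1$.

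Let $W(\theta)$ be the space of vectors $f\perp\mathbf 1$ with $Bf=\theta f$. It is invariant under $S$. We say that
\begin{itemize}
\item $m$ is \emph{balanced} if $S$ has trace zero on $W(\theta)$ for every $\theta$ of order $m$, and
\item $m$ \emph{splits} if $D+4\sigma\theta$ is a square in $\Q(\theta)$ for $\theta$ of order $m$.
\end{itemize}
Thus $m$ splits exactly when $x^2+x-(d-1)-\sigma\theta$ is reducible over $\Q(\theta)$. Note that $m$ is balanced if $w_m=0$. Finally, for $\zeta^m=1$ we define
\[ F_m(\zeta)=\sum_{C}\Bigl(1+2\sum_{j\in T(C)}\zeta^j\Bigr), \]
where $C$ runs over the rings with length divisible by $m$.

\begin{proposition}\label{prop:trace}
The following statements hold, where $\zeta$ denotes a primitive $m$-th root of unity and $\theta=\zeta+\zeta^{-1}$.
\begin{itemize}
\item[i)] If $m\geq3$, then the trace of $S$ on $W(\theta)$ is $2F_m(\zeta)$.
\item[ii)] If $m$ is not balanced, then $m$ splits. If also $m\geq3$, then there is a rational $c>0$ such that $(cF_m(\zeta))^2=D+4\sigma\theta$ for every choice of $\zeta$.
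\item[iii)] If $1$ does not split, then $w$ is odd.
\end{itemize}
\end{proposition}
\begin{proof}
Let $m\geq3$. For each ring $C$ with length $L$ divisible by $m$, take the two vectors $f(x)=\zeta^{\pm x}$ supported on $C$. Together these form an orthogonal basis of $W(\theta)$. In the block of $A$ indexed by $C$, replace by zero the entries $(x,y)$ with $y-x\in T(C)$. The resulting $(0,1)$-matrix, extended by zeros, still commutes with $B$, and it contains no complete diagonal $y-x=j$. By Lemma~\ref{lem:slide}, its support is a union of complete antidiagonals $x+y=k$. Such an antidiagonal contributes $\sum_x\zeta^{\pm(k-2x)}=0$ to $\langle Af,f\rangle$, because $\zeta^2\neq1$. Hence $\langle Af,f\rangle=L\sum_{j\in T(C)}\zeta^j$, and i) follows.

For any $m$, the space $W(\theta)$ has a basis over $\Q(\theta)$, so the trace of $S$ on it lies in $\Q(\theta)$. By~\eqref{eq:S}, this trace equals $a\sqrt{D+4\sigma\theta}$ for an integer $a\equiv\dim W(\theta)\pmod 2$. If $a\neq0$, then $m$ splits, and for $m\geq3$ we take $c=2/|a|$ and apply the Galois group. This proves ii). Part iii) follows because $\dim W(2)=w-1$.
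\end{proof}

\section{Irreducibility for small orders}\label{sec:irr}

In this section $\theta$ has order $m$ and minimal polynomial $\Psi_m$, and $\Gamma$ is the Galois group of $\Q(\theta)$ over $\Q$. We use the fact that the ring of integers of $\Q(\theta)$ is $\Z[\theta]$ \cite[Proposition~2.16]{Wash}. If $m$ splits, we let $s\in\Q(\theta)$ be either square root of $D+4\sigma\theta$. Then $\lambda=(s-1)/2$ satisfies
\begin{equation}\label{eq:lambda}
\lambda^2+\lambda=d-1+\sigma\theta,
\end{equation}
so $\lambda\in\Z[\theta]$. The conjugates of $s$ are real, and their absolute values lie between $\alpha=\sqrt{D-8}$ and $\beta=\sqrt{D+8}$. Since $D\geq29$, we have
\begin{equation}\label{eq:ab}
\alpha>9/2\qquad\text{and}\qquad\beta<4\alpha/3 .
\end{equation}

\begin{lemma}\label{lem:parity}
Suppose that $m$ splits, and let $m'$ be the largest odd divisor of $m$. Then $m'\notin\{5,15\}$. If $m'\in\{1,9,27\}$, then $d$ is odd, and if $m'\in\{3,7\}$, then $d$ is even.
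\end{lemma}
\begin{proof}
Write $\lambda=g(\theta)$ with $g\in\Z[x]$. Roots of unity whose order is a power of two reduce to $1$ in characteristic two, so $\Psi_m$ is congruent modulo $2$ to a power of $\Psi_{m'}$. By~\eqref{eq:lambda}, the companion matrix $M$ of $\Psi_{m'}$ therefore satisfies
\[ g(M)^2+g(M)\equiv(d-1)I+M\pmod 2. \]
The traces of an integer matrix and of its square have the same parity. Hence $(d-1)\deg\Psi_{m'}+\tr M$ is even. For $m'=1,3,5,7,9,15,27$ the pair $(\deg\Psi_{m'},\tr M)$ is respectively
\[ (1,2),\ (1,-1),\ (2,-1),\ (3,-1),\ (3,0),\ (4,1),\ (9,0), \]
and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:rational}
At most one of $1,2,3,4,6$ splits. If one of $1,2,4$ splits, then no power of two $m\geq8$ splits.
\end{lemma}
\begin{proof}
The numbers $D$, $D\pm4$ and $D\pm8$ are odd and at least $21$, and distinct odd squares in this range differ by at least $24$. This proves the first statement.

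Suppose that $D+4\sigma\theta_0=r^2$, where $\theta_0\in\{0,\pm2\}$ and $r\geq5$ is an odd integer, and that a power of two $m\geq 8$ splits. Then $u=(s-r)/2$ lies in $\Z[\theta]$, and $u(u+r)=\sigma(\theta-\theta_0)$. From $\Psi_8(x)=x^2-2$ and $\Psi_{2m}(x)=\Psi_m(x^2-2)$ we get $\Psi_m(\theta_0)=\pm2$. So the norms of $u$ and $u+r$ are integers with product $\pm2$, and they differ by $1$ or $3$. But they are congruent modulo $r$, a contradiction.
\end{proof}

The remaining cases depend on the signs of the conjugates of $s$, which are constrained by the following identity.

\begin{lemma}\label{lem:unit}
If $m$ splits and $1\neq\tau\in\Gamma$, then $(s+\tau s)/2$ is a unit of $\Z[\theta]$. In particular,
\begin{equation}\label{eq:norm}
\prod_{\rho\in\Gamma}\frac{|\rho s+\rho\tau s|}{2}=1 .
\end{equation}
\end{lemma}
\begin{proof}
As $\lambda$ is an integer polynomial in $\theta$, we have $\lambda-\tau\lambda=(\theta-\tau\theta)\gamma$ for some $\gamma\in\Z[\theta]$. By~\eqref{eq:lambda},
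\[ (\lambda-\tau\lambda)(\lambda+\tau\lambda+1)=\sigma(\theta-\tau\theta). \]
Since $\tau\theta\neq\theta$, we get $\gamma(\lambda+\tau\lambda+1)=\sigma$. Finally, $\lambda+\tau\lambda+1=(s+\tau s)/2$.
\end{proof}

Call a factor of~\eqref{eq:norm} \emph{mixed} if its two conjugates of $s$ have opposite signs. A factor that is not mixed is at least $\alpha>1$, so some factor is mixed. If $s',s''$ are conjugates of opposite signs, and $\theta',\theta''$ are the corresponding conjugates of $\theta$, then
\begin{equation}\label{eq:mixed}
\frac{|s'+s''|}{2}=\frac{2|\theta'-\theta''|}{|s'|+|s''|}.
\end{equation}

\begin{proposition}\label{prop:small}
None of $7,8,9,12,16,24$ splits.
\end{proposition}
\begin{proof}
Suppose that $m$ splits. If $m\in\{8,12\}$, then $|\Gamma|=2$, so both factors of~\eqref{eq:norm} are mixed. By~\eqref{eq:mixed} each is at most $4/\alpha<1$, a contradiction.

Let $m\in\{7,9\}$, so that $\Psi_m$ is $x^3+x^2-2x-1$ or $x^3-3x+1$. Number the conjugates $s_i$ and $\theta_i$ so that the sign of $s_3$ differs from that of $s_1$ and $s_2$, and put $x_i=|s_i|$. By~\eqref{eq:norm} and~\eqref{eq:mixed},
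\[ 2(x_1+x_2)|\Psi_m'(\theta_3)|=(x_1+x_3)(x_2+x_3)\geq(x_1+\alpha)(x_2+\alpha)\geq2\alpha(x_1+x_2). \]
Thus $D\leq 8+\Psi_m'(\theta_3)^2$. At the roots of $\Psi_m$ we have $|\Psi_7'|<5.2$ and $|\Psi_9'|<7.6$, so $D\leq35$ or $D\leq65$ respectively. By~\eqref{eq:range}, $\sigma=-1$. Lemma~\ref{lem:parity} leaves only $D=29$ for $m=7$, and $D=33,41,49,57,65$ for $m=9$. In these six cases the norm $64\Psi_m(D/4)$ of $s^2=D-4\theta$ is
\[ 26761,\quad 34417,\quad 67017,\quad 115361,\quad 182521,\quad 271569, \]
and none of these numbers is a square.

Finally let $m\in\{16,24\}$. We may take $\theta^2=2+\sqrt k$, with $k=2$ or $k=3$. Write $s=u+v\theta$ with $u,v\in\Q(\sqrt k)$. Lemma~\ref{lem:unit}, applied with $\tau\theta=-\theta$, shows that $u$ is a unit. Hence $u^2=a+b\sqrt k$ for integers $a>0$ and $b$ with $a^2-kb^2=1$. Expanding $s^2$ gives $uv=2\sigma$ and
\[ D=u^2+4\theta^2u^{-2}=(9a-4kb)+(4a-7b)\sqrt k . \]
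So $4a=7b$, and $(a,b)=(7,4)$ because $a$ and $b$ are coprime. Then $k=3$ and $D=15$, a contradiction.
\end{proof}

Some restriction such as~\eqref{eq:range} is needed here. For example, $65+4\theta=(7+4\theta-2\theta^2)^2$ when $\theta$ has order nine. For large primes we do not prove irreducibility, as the following weaker statement will be enough.

\begin{lemma}\label{lem:signs}
Let $m$ be $25$ or a prime greater than $7$. If $m$ splits, then at least three conjugates of $s$ are negative.
\end{lemma}
\begin{proof}
Suppose that at most two are negative. If $\rho_1s$ and $\rho_2s$ are negative with $\rho_1\neq\rho_2$, take $\tau=\rho_1^{-1}\rho_2$. Otherwise take any $\tau\neq1$. Then at most two factors of~\eqref{eq:norm} are mixed. The number of mixed factors is even and positive, so it is two. Let $\gamma_1,\gamma_2$ be the corresponding values of $|\theta'-\theta''|$, and let $e=|\Gamma|$. By~\eqref{eq:ab} and~\eqref{eq:mixed},
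\begin{equation}\label{eq:signs}
1\geq\frac{\alpha^{e-2}\gamma_1\gamma_2}{\beta^2}>\frac9{16}\Bigl(\frac92\Bigr)^{e-4}\gamma_1\gamma_2 .
\end{equation}

If $m=11$, then $e=5$ and $\tau^2\neq1$, so the two mixed factors come from different pairs of conjugates. To two decimal places, the conjugates of $\theta$ are $1.68$, $0.83$, $-0.28$, $-1.31$ and $-1.92$. Hence $\gamma_1\gamma_2>0.48$, which contradicts~\eqref{eq:signs}.

Let $m\geq13$. The distance between two conjugates $2\cos(2\pi a/m)$ and $2\cos(2\pi b/m)$ is
\[ 4\Bigl|\sin\frac{\pi(a+b)}m\,\sin\frac{\pi(a-b)}m\Bigr|\geq4\sin\frac\pi m\,\sin\frac{2\pi}m>\frac{70}{m^2}, \]
since $a+b\not\equiv\pm(a-b)\pmod m$. So~\eqref{eq:signs} gives $m^4>2700\,(9/2)^{e-4}$. This is false for $(m,e)=(25,10)$. It is also false for $(m,e)=(13,6)$, and hence, by induction, whenever $m=2e+1\geq13$.
\end{proof}

\section{Non-existence for large $d$}\label{sec:non}

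Our aim is to show that every $m\notin\{1,2,3,4,6\}$ is balanced. We begin by restricting the prime powers that can divide a ring length.

For $k\mid m$, let $\nu(m,k)$ be the number of pairs $(C,j)$ such that $C$ is a ring with length divisible by $m$ and $j$ is a shift of $C$ divisible by $k$. Let $m\geq3$ be a power of a prime $p$. The average of $\zeta^j$ over the primitive $m$-th roots of unity is $1$ if $m\mid j$, is $-1/(p-1)$ if $j$ is divisible by $m/p$ but not by $m$, and is $0$ otherwise. Averaging $F_m(\zeta)$ and using Proposition~\ref{prop:trace}, we find that if $m$ is balanced, then
\begin{equation}\label{eq:count}
\nu(m,m/p)-\nu(m,m)=(p-1)\Bigl(\nu(m,m)+\frac{w_m}{2}\Bigr).
\end{equation}
For odd $p$ the left-hand side is at most $2w_m$, by Lemma~\ref{lem:shifts}.

\begin{lemma}\label{lem:p7}
If $p\geq7$ is prime, then $w_p=0$.
\end{lemma}
\begin{proof}
Suppose that $w_p>0$. Then~\eqref{eq:count} fails for $m=p$, so $p$ is not balanced. By Propositions~\ref{prop:trace} and~\ref{prop:small}, we have $p\geq11$ and we may take $s=cF_p(\zeta)$ with $c>0$ and $\zeta=\exp(2\pi i/p)$. Grouping the shifts by their residues modulo $p$, we write the conjugates of $s$ as
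\[ s_a=b+\sum_{j=1}^{p-1}y_j\cos\frac{2\pi aj}{p},\qquad a\not\equiv0\pmod p. \]
Here $b\geq cw_p>0$ and $y_j\geq0$. Lemma~\ref{lem:shifts} shows that $Y=\sum_j y_j\leq4cw_p\leq 4b$.

By Lemma~\ref{lem:signs}, there are $1\leq a_1<a_2<a_3<p/2$ with $s_{a_i}\leq-\alpha$. Put $g_j=\sum_{i=1}^3\cos(2\pi a_ij/p)$. Then
\[ \sum_jy_jg_j\leq-3(\alpha+b). \]
Moreover, $2g_j^2$ is the sum of the eighteen terms $\cos(2\pi(a_i\pm a_k)j/p)$ with $1\leq i,k\leq3$. Exactly three of the numbers $a_i\pm a_k$ are divisible by $p$. As $s_a\leq\beta$ for the others,
\[ 2\sum_jy_jg_j^2\leq3Y+15(\beta-b)\leq15\beta-3b. \]
The Cauchy--Schwarz inequality and~\eqref{eq:ab} now give
\[ 9(\alpha+b)^2\leq Y\sum_jy_jg_j^2\leq30\beta b-6b^2<40\alpha b-6b^2. \]
Thus $9\alpha^2-22\alpha b+15b^2<0$. This is impossible, since the quadratic form is positive definite.
\end{proof}

\begin{lemma}\label{lem:p5}
Every ring with length divisible by $5$ has exactly two shifts, and neither is divisible by $5$. Moreover, $w_{25}=0$.
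\end{lemma}
\begin{proof}
By Lemma~\ref{lem:parity}, $5$ does not split, so it is balanced. Then~\eqref{eq:count} forces $\nu(5,5)=0$ and $\nu(5,1)=2w_5$. Together with Lemma~\ref{lem:shifts}, this proves the first statement.

Suppose that $w_{25}>0$, and let $\zeta$ be any primitive $25$-th root of unity. Then $F_{25}(\zeta)$ is a sum of $w_{25}$ terms $1+4\operatorname{Re}\zeta^j$ with $5\nmid j$. For such $j$ and a fifth root of unity $\omega\neq1$ we have $|1+\omega^j|\leq(1+\sqrt5)/2$. Therefore
\[ \sum_{k=0}^4F_{25}(\zeta\omega^k)=5w_{25}\qquad\text{and}\qquad F_{25}(\zeta)+F_{25}(\zeta\omega)\geq-2\sqrt5\,w_{25}. \]
The first relation shows that $25$ is not balanced, so we may take $s=cF_{25}(\zeta)$ with $c>0$. Put $b=cw_{25}$. The ten conjugates of $s$ fall into two classes of the form $\{cF_{25}(\zeta\omega^k):0\leq k\leq4\}$. By Lemma~\ref{lem:signs}, one class contains at least two negative conjugates. For this class the first relation gives $5b\leq3\beta-2\alpha<2\alpha$, while the second gives $\alpha\leq\sqrt5\,b$. Hence $5<2\sqrt5$, which is false.
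\end{proof}

\begin{lemma}\label{lem:p3}
We have $w_{27}=0$, and if $d$ is odd, then $w_9=0$.
\end{lemma}
\begin{proof}
Let $q=3$ if $d$ is odd, and $q=9$ if $d$ is even. It suffices to show that $w_{3q}=0$. By Lemma~\ref{lem:parity} and Proposition~\ref{prop:small}, neither $q$ nor $3q$ splits, so both are balanced.

Let $k$ be the number of rings with length divisible by $q$ that have exactly two shifts, both divisible by $q$. By~\eqref{eq:count} for $m=3q$, the rings with length divisible by $3q$ have in total at least $w_{3q}$ shifts that are divisible by $q$ but not by $3q$. In a ring of length $L$, such a shift is neither $L/2$ nor $L/2\pm1$. So $k\geq w_{3q}/2$ by Lemma~\ref{lem:shifts}.

For $m=q$, the left-hand side of~\eqref{eq:count} is at most $2(w_q-k)$, and the right-hand side is at least $4k+w_q$. Hence $k\leq w_q/6$, and so $w_{3q}\leq w/3$. Lemma~\ref{lem:half} now gives $w_{3q}=0$.
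\end{proof}

\begin{lemma}\label{lem:p2}
If none of $1,2,4$ splits, then $w_{16}=0$.
\end{lemma}
\begin{proof}
By the hypothesis and Proposition~\ref{prop:small}, each $m\in\{4,8,16\}$ is balanced. So~\eqref{eq:count} gives
\[ \nu(m,m/2)=2\nu(m,m)+w_m/2\geq2\nu(2m,m)+w_m/2. \]
Using $w_8\geq w_{16}$, we obtain in turn
\[ \nu(16,8)\geq w_{16}/2,\qquad\nu(8,4)\geq3w_{16}/2,\qquad\nu(4,2)\geq3w_{16}+w_4/2. \]
But $\nu(4,2)\leq2w_4$ by Lemma~\ref{lem:shifts}, so $w_{16}\leq w_4/2\leq w/2$. By Proposition~\ref{prop:trace}, $w$ is odd. Hence $w_{16}<w/2$, and Lemma~\ref{lem:half} gives $w_{16}=0$.
\end{proof}

\begin{proposition}\label{prop:balanced}
Every $m\notin\{1,2,3,4,6\}$ is balanced.
\end{proposition}
\begin{proof}
Suppose that such an $m$ is not balanced. Then $w_m>0$ and $m$ splits. By Lemmas~\ref{lem:p7}, \ref{lem:p5} and~\ref{lem:p3}, the largest odd divisor $m'$ of $m$ divides $45$. Lemma~\ref{lem:parity} excludes $m'=5$ and $m'=15$. If $m'=9$, it shows that $d$ is odd, contrary to Lemma~\ref{lem:p3}.

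Let $m'\in\{1,3\}$. Then none of $1,2,4$ splits: for $m'=1$ this follows from Lemma~\ref{lem:rational}, and for $m'=3$ from Lemma~\ref{lem:parity}. So $16\nmid m$ by Lemma~\ref{lem:p2}. This leaves $m\in\{8,12,24\}$, contrary to Proposition~\ref{prop:small}.

Finally let $m'=45$. By Lemma~\ref{lem:p5}, a ring with length divisible by $15$ has two shifts $\pm j$, where $5\nmid j$. Its contribution to the average of $F_{15}$ over the primitive $15$-th roots of unity is $0$ if $3\mid j$, and $3/2$ otherwise. Since $15$ does not split, this average is zero, so all these shifts are divisible by $3$. Hence, for a primitive $m$-th root of unity $\zeta$, the number $F_m(\zeta)$ is fixed by the automorphism $\zeta\mapsto\zeta^{1+m/3}$ of $\Q(\zeta)$. This automorphism does not fix $\theta=\zeta+\zeta^{-1}$, which contradicts the equation $(cF_m(\zeta))^2=D+4\sigma\theta$.
\end{proof}

At most one eigenspace $W(\theta)$ can now contribute to the trace of $S$. Comparing the traces of $S$ and $SB$ shows that this is not enough.

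\begin{theorem}\label{thm:large}
There is no $(d,2;-2)$-graph with $d\geq26$, and no $(d,5;+2)$-graph with $d\geq8$.
\end{theorem}
\begin{proof}
Let $G$ be such a graph, and let $t$ be its number of triangles. Multiplying~\eqref{eq:main} by $A$ and taking traces gives $\sigma\tr(AB)=\tr(A^3)=6t$. As $t=0$ when $\sigma=-1$, in both cases we have $\tr(SB)=12t$. Also $\tr S=n$.

By Propositions~\ref{prop:trace} and~\ref{prop:balanced} and Lemma~\ref{lem:rational}, there is a $\theta_0\in\{0,\pm1,\pm2\}$ such that $S$ has trace zero on $W(\theta)$ for all $\theta\neq\theta_0$. Since $S\mathbf 1=(2d+1)\mathbf 1$, the trace of $S$ on $W(\theta_0)$ is $n-2d-1$. Therefore
\[ 12t=\tr(SB)=4d+2+\theta_0(n-2d-1). \]
We have $n-2d-1\geq d^2-2d-2>4d+2$, so $\theta_0$ is not negative. It is not zero, because $4\nmid4d+2$. Hence $\theta_0\geq1$ and $12t>n$. In particular $G$ contains a triangle, so $\sigma=1$.

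Any two vertices of a triangle are joined by two paths of length at most two, so every triangle is a ring. Suppose that an edge $xy$ joins two different triangles. By Lemma~\ref{lem:slide}, for some $\eta=\pm1$ the vertices $x$ and $y+\eta$ have the common neighbours $x+1$ and $y$. This is impossible, as they lie in different rings. So the union $U$ of the triangles induces a $2$-regular subgraph, and $|U|=3t>n/4$.

We finish with Hoffman's ratio argument. By~\eqref{eq:S}, every eigenvalue of $A$ is at least $-\ell$, where $\ell=(1+\sqrt{4d+5})/2$. Evaluating the quadratic form of $A$ at the characteristic vector of $U$ gives
\[ 2|U|\geq\frac{d|U|^2}{n}-\ell\Bigl(|U|-\frac{|U|^2}{n}\Bigr),\qquad\text{so}\qquad\frac14<\frac{|U|}{n}\leq\frac{2+\ell}{d+\ell}. \]
Thus $d<3\ell+8$, which is false for $d\geq26$.
\end{proof}

The remaining degrees are covered by earlier work. There is no $(d,2;-2)$-graph with $6\leq d\leq25$ by~\cite{CG}, and no $(d,5;+2)$-graph with $5\leq d\leq7$ by~\cite{ES}. The latter also follows from~\cite{Kov} for $d=7$, and from the orders $30$ and $40$ of the cages of girth five for $d=5$ and $d=6$ (see~\cite{EJ}). We have therefore proved the main theorem.

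\begin{theorem}\label{thm:main}
There is no $(d,2;-2)$-graph with $d\geq6$, and no $(d,5;+2)$-graph with $d\geq5$.
\end{theorem}

\section{Conclusion}\label{sec:conc}

By Theorem~\ref{thm:main}, the seven graphs listed in the introduction are the only $(d,2;-2)$- and $(d,5;+2)$-graphs with $d\geq3$. Each of the three with excess two has more than one ring~\cite{DP}. So the theorem also proves the girth five case of the conjecture of Delorme and Pineda-Villavicencio that no graph has cyclic excess; they had proved this case for odd $d$~\cite{DP}.

For $d\geq4$, a graph with defect or excess three is regular, and so its degree $d$ must be even. Combining this with Theorem~\ref{thm:main} and the results of~\cite{Brown,EFH,HS}, we obtain the following general bounds.

\begin{corollary}
Let $d\geq6$ and $d\notin\{7,57\}$. A graph with maximum degree $d$ and diameter two has at most $d^2-2$ vertices, and a graph with minimum degree $d$ and girth five has at least $d^2+4$ vertices. For odd $d$ these bounds improve to $d^2-3$ and $d^2+5$.
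\end{corollary}

Our proof avoids the irreducibility conjecture of Conde and Gimbert~\cite{CG}, and does not settle it. Lemma~\ref{lem:unit} may be useful for that question. The proof also relies on the fact that $B$ describes a union of cycles. For defect or excess three, $B$ describes a cubic multigraph, and we know of no analogue of Lemma~\ref{lem:slide}.

\begin{problem}
Determine the even $d$ for which a $(d,2;-3)$-graph or a $(d,5;+3)$-graph exists.
\end{problem}

On the other hand, Lemma~\ref{lem:slide} holds for graphs with defect two and any diameter, and for graphs with excess two and any odd girth. There the quadratic~\eqref{eq:lambda} is replaced by an equation of higher degree, so Section~\ref{sec:irr} would need new arguments.

\begin{problem}
Complete the classification of the graphs with defect two or excess two for every diameter and every odd girth.
\end{problem}

\end{document}
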